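# Exact $1/r^{d+2}$ Density Correlations in Nonlinear Lattice Gas Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusive lattice gases that violate detailed balance but keep the full symmetry of the lattice are predicted to have density correlations decaying as $1/r^{d+2}$. For nonlinear dynamics this prediction has rested on closure approximations. We prove it in every dimension $d\ge2$ and at every density for a class of multiparticle lattice gas automata with weak interactions of fixed strength. The stationary state of these automata is not known explicitly, and their correlation hierarchy does not close. The amplitude of the tail is nevertheless given exactly by single-node averages. In two dimensions, nonlinear mode coupling is nominally of the same order as the $1/r^4$ tail, and we prove that it cancels at this order. For walkers with binary collisions the amplitude is shown to be nonzero.

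## I. Introduction

Away from phase transitions, a lattice gas in thermal equilibrium has short range correlations. A gas that conserves particle number but violates detailed balance can have algebraic correlations without any tuning of parameters. Langevin equations and formal expansions predict a pair correlation of order $1/r^d$ when the lattice axes are inequivalent, and of order $1/r^{d+2}$ when the dynamics has cubic symmetry [1–3].

Bussemaker and Ernst [4], building on Refs. [5], calculated the amplitudes of these tails for lattice gas automata (LGAs). In particular they found a $1/r^4$ tail for interacting random walkers with square symmetry. Their ring kinetic theory discards three-point and higher correlations, and gives no bound on the resulting error.

The strongest results known to us on the $1/r^{d+2}$ tail are those of Hazra, Chakraborty, Mukherjee and Pradhan [6], extended in Refs. [7]. They obtain the density correlation exactly when the mean outflow from a site is *linear* in its mass. For nonlinear models they obtain the correlation between outflow and density exactly. To pass to the density correlation, they replace the fluctuation of the outflow by a multiple of the density fluctuation.

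This replacement is delicate. By power counting, correlations in a conservative system are of order $1/r^d$, so the tail is a subleading effect. Moreover, the part of the outflow that is quadratic in the density fluctuation can contribute at order $1/r^{2d}$. Such terms do occur in mixtures [8,9], and for $d=2$ they are as large as the tail. Perturbation theory indicates that they are absent for a single species [9,10].

Here we prove that the replacement is correct beyond order $1/r^{d+2}$, and obtain the tail with its exact amplitude. The limit $r\to\infty$ is taken in the infinite system at fixed interaction strength, and nothing is truncated. To our knowledge this is the first proof of the $1/r^{d+2}$ law for density correlations in a model with nonlinear mean outflow. We use multiparticle automata [11], which have no exclusion rule. The Boolean and fluid models of Ref. [4] are not covered.

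The proof follows a few particles added to the system. Given the motion of the others, they perform a balanced random walk in the sense of Refs. [12]. We bound its kernel by a parabolic version of a lemma of Bourgain [13], proved with a weighted estimate of Stein's type [14]. Controlling fluctuations through such response functions is familiar from gradient fields and homogenization [15].

Section II states the result and reduces it to one covariance estimate. Section III proves that estimate for $d\ge3$, and Sec. IV for $d=2$. Section V treats an example, and Sec. VI is a discussion. The supporting lemmas are proved in the appendices.

## II. Exact theory

### A. Basic definitions

Each node $x\in\mathbb Z^d$, $d\ge2$, holds $n_x\in\{0,1,2,\dots\}$ particles. The velocities form a finite set $V\subset\mathbb Z^d$ containing $0$ and the unit vectors. It is invariant under the cubic group, which consists of permutations and sign changes of the coordinates. We fix a strictly positive, cubic-invariant probability distribution $p_0$ on $V$.

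At each time step every node draws an independent copy of a random list of velocities $(c_1,c_2,\dots)$. The collision step gives the first $n_x$ entries to the particles at $x$. The propagation step moves each particle by its velocity. The collision rule is the law of the list, and we assume:

* **(R1)** Consecutive blocks of $K$ entries are independent, for some fixed $K$. They need not be identically distributed.
* **(R2)** The law of the list is invariant under the cubic group.
* **(R3)** Given $c_1,\dots,c_{k-1}$, the entry $c_k$ has mean zero and takes each value $c$ with probability within $\varepsilon$ of $p_0(c)$.

For $\varepsilon=0$ the particles are independent walkers.

Let $\sigma_c$ be the number of particles leaving a node with velocity $c$. Given $n$ particles at the node, write $h_c(n)$ for the mean of $\sigma_c$ and $b_{cc'}(n)$ for the covariance of $\sigma_c$ and $\sigma_{c'}$. Both are Lipschitz in $n$. The law of $c_k$ may depend on $k$, so $h_c$ is in general nonlinear.

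Steady state averages are denoted by $\langle F\rangle$ and covariances by $\langle F;H\rangle$. We put $\tilde F=F-\langle F\rangle$, $G(x)=\langle n_0;n_x\rangle$ and $r=|x|$.

### B. Exact amplitude versus ring approximation

For a node with $n$ particles define

$$J=\sum_{k\le n}c_k,\qquad Z_j=\sum_{k\le n}(c_{k,1}+ic_{k,2})^j ,$$

where $c_{k,1},c_{k,2}$ are the first two components of $c_k$. The diffusion coefficient, the susceptibility and the amplitude at density $\rho$ are

$$D=\frac1{2d}\frac{d}{d\rho}\Big\langle\sum_{k\le n}|c_k|^2\Big\rangle,\qquad \chi=\frac{\langle |J|^2\rangle}{2dD},\qquad \mathcal A=3\langle Z_2^2\rangle-4\langle Z_1Z_3\rangle+\chi\frac{d\langle Z_4\rangle}{d\rho}. \tag{1}$$

**Theorem.** *There is $\varepsilon_0(V,p_0)>0$ such that the following holds for every rule with $\varepsilon\le\varepsilon_0$ and every $\rho>0$.*

*(a) There is exactly one translation-invariant stationary state whose spatial density is almost surely $\rho$. It is reached from the Poisson product state, and all its moments are finite. For every Lipschitz function $f$, the derivative $\dot f=d\langle f(n_0)\rangle/d\rho$ exists.*

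*(b) For Lipschitz $f$ and $g$,*

$$\langle f(n_0);g(n_x)\rangle=\dot f\,\dot g\,G(x)+O(r^{-d-2-1/40}). \tag{2}$$

*(c) One has $\sum_xG(x)=\chi$. With $\Omega_d$ the area of the unit sphere,*

$$G(x)=\frac{d(d+4)\,\mathcal A}{48\,\Omega_dD}\;\frac{(d+2)\sum_\mu (x_\mu/r)^4-3}{r^{d+2}}+O(r^{-d-2-1/40}). \tag{3}$$

*For $d=2$, with polar angle $\vartheta$, the leading term is $\mathcal A\cos4\vartheta/(8\pi Dr^4)$.*

The amplitude has the structure found in Ref. [4]. Its first two terms come from the anisotropy of the noise, and the last is a super-Burnett term. The analogue of the simple ring approximation is to evaluate (1) in a factorized state. The theorem shows that all further corrections enter only through the distribution of a single occupation number.

### C. Response to added particles

Let $P^tF(n)$ be the expectation of $F$ after $t$ steps from the configuration $n$. Let $\partial_aF$ be the change in $F$ when one particle is added at $a$. We write $\tau=(1+t)^{1/2}$ and $|x|_+=1+|x|$.

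The symbol $\nabla^j$ denotes a lattice difference of order $j$ in the positions of the added particles. In upper bounds, the maximum over such differences within a bounded distance is understood.

Our estimates lose a small power of the scale. Fix a small $\delta>0$, depending only on $d$, and then take $\varepsilon_0$ small. Let $L\ge2$ be the largest length scale in a statement, with time $t$ counted as the length $\tau$. We write $\Phi\prec\beta$, or $\Phi=O_\prec(\beta)$, if for all $p$ and $k$

$$\Big\|\sup_{n':\ \sum_x|n'_x-n_x|\le k}|\Phi(n')|\Big\|_{L^p}\le C_{p,k}\,L^{C\delta}\beta .$$

The norm is taken in the steady state, and the constant in the exponent depends only on $d$. For numbers this is an ordinary inequality up to a factor $L^{C\delta}$.

A quantity is *negligible* if it is $\prec L^{-M}$ for every $M$. All observables below depend on polynomially many nodes and are bounded by a polynomial in $L$ and the occupation numbers.

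**Lemma 1** (Appendix B). *If $\partial_aF\prec\beta_a$ and $\partial_bH\prec\beta'_b$, then*

$$\tilde F\prec\Big(\sum_a\beta_a^2\Big)^{1/2},\qquad \langle F;H\rangle\prec\sum_{a,b}\frac{\beta_a\beta_b'}{|a-b|_+^{d-2\delta}}\prec\Big(\sum_a\beta_a\Big)\max_b\beta_b'. \tag{4}$$

*There is also a decomposition*

$$\langle F;H\rangle=\langle P^TF;P^TH\rangle+\sum_{t<T}\sum_z\Gamma_z(P^tF,P^tH), \tag{5}$$

*whose first term vanishes as $T\to\infty$. Here $\Gamma_z(f,g)\prec\beta\beta'$ whenever $\nabla\partial_zf\prec\beta$ and $\nabla\partial_zg\prec\beta'$.*

We say that $F$ has *response* $(\gamma_1,\gamma_2)$ if $\sum_a|\partial_aF|\prec\gamma_1$ and $\sum_{a,b}|\partial_a\partial_bF|\prec\gamma_2$.

**Lemma 2** (Appendix C). *For such an $F$ and $j=0,1,2$,*

$$\nabla^j\partial_zP^tF\prec\gamma_1\tau^{-d-j}, \tag{6}$$

$$\nabla^j\partial_y\partial_zP^tF\prec(\gamma_1+\gamma_2)\tau^{-2d-j}+\gamma_1\tau^{-d-2}|y-z|_+^{2-d-j}. \tag{7}$$

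*Derivatives of $P^tF$ are negligible if any added particle is farther than $\tau L^\delta$ from the support of $F$.*

*For a Lipschitz function $f(n_0)$ these bounds hold uniformly in the configuration, and the first term of (7) may be dropped. If $d=2$, then also*

$$\partial_x\partial_y\partial_zP^tf\prec\tau^{-4}\,(1+\operatorname{diam}\{x,y,z\})^{-2}. \tag{8}$$

Subtracting the projection on the density gains one power of $\tau$. This is a quantitative form of the Boltzmann–Gibbs principle [16].

**Lemma 3** (Appendix D). *For Lipschitz $f$ the derivative $\dot f$ exists and lies between the infimum and the supremum of the increments of $f$. The function $w=f(n_0)-\dot fn_0$ satisfies*

$$\partial_zP^tw\prec\tau^{-d-1}. \tag{9}$$

We call such a $w$ *projected*.

### D. Mode coupling formula

Call $H$ *smooth on the scale $R$* if, for all $t\ge0$ and with $\ell=R+\tau$,

$$\nabla\partial_zP^tH\prec\ell^{-d-1},\qquad \partial_y\nabla\partial_zP^tH\prec\ell^{-d-2}\min(|y-z|_+,\ell)^{-d/2}, \tag{10}$$

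and both quantities are negligible unless their arguments lie in a set of $O_\prec(\ell^d)$ nodes.

An example is the density mode $N_\phi=\sum_a\phi(a)\tilde n_a$, where $\phi$ is supported in a bounded number of balls of radius $R$ and $\nabla^j\phi\prec R^{-d-j}$ for $j\le2$. This is checked in Appendix C.

**Lemma 4** (Appendix D). *Let $F$ depend on $O(R^d)$ nodes, and suppose that for all $a,b$*

$$\langle\partial_aF\rangle=0,\qquad\partial_aF\prec\beta R,\qquad\partial_a\partial_bF\prec\beta .$$

*If $H$ is smooth on the scale $R$, then $\langle F;H\rangle\prec\beta$.*

Now let $F$ and $H$ each be supported in a bounded number of balls of radius $R$, with supports at least $R/2$ apart. For response $(\gamma_1,\gamma_2)$ put

$$[F]=\gamma_1+R^{1-d/2}\gamma_2,\qquad T=\lfloor R^{2-4\delta}\rfloor .$$

Every node is far from at least one support, so by Lemma 2 the sum in (5) is negligible. Deleting the particles farther than $R/10$ from the support of $F$ changes $P^TF$ and its derivatives negligibly. We therefore pass freely between $P^TF$ and this truncation, and likewise for $H$.

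Put $\phi(a)=\langle\partial_aP^TF\rangle$ and $\psi(b)=\langle\partial_bP^TH\rangle$, and write

$$P^TF=\langle F\rangle+N_\phi+F_2,\qquad P^TH=\langle H\rangle+N_\psi+H_2. \tag{11}$$

By (7) and the first bound in (4), $F_2$ satisfies the hypotheses of Lemma 4 with $\beta=[F]R^{-d-2}$, and similarly for $H_2$. By (6) and (7), both $P^TH/[H]$ and $N_\phi/[F]$ are smooth on the scale $R$. Applying Lemma 4 to $\langle F_2;P^TH\rangle$ and to $\langle H_2;N_\phi\rangle$ gives

$$\langle F;H\rangle=\sum_{a,b}\phi(a)\psi(b)\,G(a-b)+O_\prec\big([F][H]R^{-d-2}\big). \tag{12}$$

Take $F=w$ projected, $H=g(n_x)$ and $R=r$. By (9), $\sum_a|\phi(a)|\prec1/r$, so

$$\langle w;g(n_x)\rangle\prec r^{-1}\max_{|y|\ge r/2}|G(y)|+r^{-d-2}. \tag{13}$$

### E. Algebraic correlations

Put $\alpha_c=\dot h_c$, $w_c=h_c-\alpha_cn$ and $\xi_c=\sigma_c-h_c$. By Lemma 3, $\alpha$ is a strictly positive, cubic-invariant probability distribution on $V$. One time step reads

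$$\tilde n'_x=\sum_c\big(\alpha_c\tilde n+\tilde w_c+\xi_c\big)(x-c). \tag{14}$$

Conservation and symmetry give $\sum_cw_c=\sum_c\xi_c=0$ and $w_c=w_{-c}$. Given the configuration, the $\xi$'s are centered and independent between nodes.

Let $W_c(x)=\langle w_c(n_0);n_x\rangle$ and $W_{cc'}(x)=\langle w_c(n_0);w_{c'}(n_x)\rangle$. By (4), these functions and $G$ are $\prec r^{-d}$, hence square summable. With $e_c=\cos(q\cdot c)-1$, stationarity gives, for almost every $q$,

$$(1-\hat\alpha^2)\,\hat G=\mathcal N+2\hat\alpha\sum_ce_c\hat W_c+\sum_{c,c'}e_ce_{c'}\hat W_{cc'},\qquad \mathcal N=\sum_{c,c'}\langle b_{cc'}\rangle e^{-iq\cdot(c-c')}. \tag{15}$$

The factor $1-\hat\alpha^2=2Dq^2+O(q^4)$ vanishes only at $q=0$. The noise term is $\mathcal N=2\chi Dq^2+O(q^4)$.

**Lemma 5.** *Suppose that all $W_c$ and $W_{cc'}$ are $O(r^{-\nu})$ for a noninteger $\nu\in(d,d+3)$. Then $\sum_xG(x)=\chi$, and (3) holds with error $O(r^{-\nu}\log r)$.*

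*Proof.* We first show that $\hat W_c(0)=0$. Let $\phi$ be a smooth cutoff on the scale $R$, equal to one near the origin. Apply (5) to $\langle w_c;N_\phi\rangle$ with $T=R$. By (4) and (9), the first term is $\prec R^{-1/2}$. In the second term, $\sum_z|\nabla\partial_zP^tw_c|\prec1/\tau$, while $\nabla\partial_zP^tN_\phi\prec1/R$ by (C3). This term is also $\prec R^{-1/2}$. Letting $R\to\infty$ proves the claim.

We use a standard consequence of dyadic decomposition. Suppose a periodic function is smooth away from $q=0$, and its derivatives of each order $k$ are $O(|q|^{s-k})$, with $s\ge0$. Then its Fourier coefficients are $O(r^{-d-s})$.

Split each $W$ as $W^0+W^1$. Here $W^0$ is a combination of the Kronecker delta and its lattice Laplacian, chosen so that all moments of $W^1$ of order below $\nu-d$ vanish. Cubic symmetry makes this possible.

By (15), $W^1$ contributes to $G$ through convolution with a kernel whose $j$th differences are $O(r^{-d-j})$. For $|y|\le r/2$, expand this kernel about $x$ and use the vanishing moments of $W^1(y)$. For $|y|>r/2$, use the bound on $W^1(y)$ directly. The result is $O(r^{-\nu}\log r)$. The contribution to $\hat G$ vanishes as $q\to0$.

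With $W^0$ in place of $W$, the right side of (15) is a trigonometric polynomial. Its $W^0$ terms equal $\text{const}\cdot|q|^4+O(q^6)$, because $\hat W_c(0)=0$ and $w_c$ depends only on the orbit of $c$.

An invariant quartic form is a combination of $|q|^4$ and $\sum_\mu q_\mu^4$. The coefficient of the latter is half the value of the form at $q=(1,i,0,\dots)$. At this vector the quartic part of $\mathcal N-\chi(1-\hat\alpha^2)$ equals

$$\tfrac14\langle Z_2^2\rangle-\tfrac13\langle Z_1Z_3\rangle+\tfrac{\chi}{12}\,\frac{d\langle Z_4\rangle}{d\rho}=\frac{\mathcal A}{12}.$$

The remaining part of $\hat G$ is therefore

$$\chi+\text{const}\cdot q^2+\frac{\mathcal A}{48D}\frac{\sum_\mu q_\mu^4}{q^2}+O(q^4).$$

The polynomial terms produce no tail, and the remainder produces $O(r^{-d-4})$. The transform of $\sum_\mu q_\mu^4/q^2$ is obtained by applying $\sum_\mu\partial^4/\partial x_\mu^4$ to the fundamental solution of $-\Delta$. It equals

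$$\frac{d(d+4)}{\Omega_d\,r^{d+2}}\Big[(d+2)\sum_\mu(x_\mu/r)^4-3\Big].\qquad\square$$

We now iterate. Starting from $G\prec r^{-d}$, Eq. (13) gives $W\prec r^{-d-1}$, and Lemma 5 gives $G\prec r^{-d-1}$. A second round gives $G\prec r^{-d-2}$. Inserting this in (12) yields

$$\langle F;H\rangle\prec[F]\,[H]\,R^{-d-2}. \tag{16}$$

This bound has the order of the tail, so it does not yet determine the amplitude. What remains is to prove that

$$\langle w;g(n_x)\rangle\prec r^{-d-2-1/30} \tag{17}$$

for projected $w$ and Lipschitz $g$. For small $\delta$, part (b) follows directly from (17), and part (c) follows from Lemma 5.

## III. Three or more dimensions

Take $R=r$, and let $F=P^Tw$ and $H=P^Tg(n_x)$, truncated as in Sec. II D. Up to a negligible error, $\langle w;g(n_x)\rangle=\langle F;H\rangle$.

By Lemmas 2 and 3, $F$ has response $(1/R,1)$ and $H$ has response $(1,1)$. For $d\ge3$ this gives $[F]\prec R^{-1/2}$ and $[H]\prec1$. Equation (16) then bounds the covariance by $R^{-d-5/2}$, which proves (17).

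## IV. Two dimensions

For $d=2$ the second derivative of $P^Tw$ enters $[F]$ with no small factor. It describes the coupling of $w$ to a pair of density modes. We isolate this pair and show that it decouples.

### A. Three-point correlations

Consider the three-point correlation of Lipschitz functions at the vertices of a triangle of diameter $R$. One vertex is at least $R/2$ from the other two. Apply (16) to the function at that vertex and the product of the other two centered functions. This bounds the correlation by $O_\prec(R^{-4})$.

The bound improves if one of the functions is projected and the shortest side is $s\ge R^{8/9}$. Evolve the three centered functions for a time that is a small multiple of $s$, so that each depends only on nodes and lists within $s/4$ of its vertex. Call the results $A_1,A_2,A_3$, where $A_1$ comes from the projected function. By conditional independence, the correlation equals $\langle A_1A_2;A_3\rangle$.

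By (4) and (6), each $A_i\prec s^{-1/2}$. Each has response $(1,1)$, and $A_1$ has response $(s^{-1/2},1)$. Hence $A_1A_2$ has response $(s^{-1/2},s^{-1/2})$. Equation (16) on the scale $s$ bounds the correlation by $O_\prec(s^{-9/2})$.

Up to translation, there are $O(R^2s^2)$ triangles with diameter of order $R$ and shortest side at most $s$. Use the first bound for $s<R^{8/9}$, and sum the second over dyadic $s\ge R^{8/9}$. Each range contributes $O_\prec(R^{-2/9})$. Therefore

$$\sum_{y,z}(|y|+|z|)^{1/5}\,\big|\langle\tilde w\,\tilde f(n_y)\,\tilde g(n_z)\rangle\big|<\infty. \tag{18}$$

The function $G_3(y,z)=\langle\tilde n_0\tilde n_y\tilde n_z\rangle$ is square summable by the first bound. Take the third moment of (14), and use wave vectors with $q_1+q_2+q_3=0$. Stationarity gives

$$\big[1-\hat\alpha(q_1)\hat\alpha(q_2)\hat\alpha(q_3)\big]\hat G_3=\mathcal S .$$

Terms with exactly one $\xi$ vanish. The source $\mathcal S$ consists of the following terms.

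* A term with some $w_c$ and no $\xi$ contains a factor $e_c$ and the transform of a function obeying (18).
* A term with two $\xi$'s has them at the same node. It contains two factors $e^{-iq\cdot c}-1$ and the transform of $\langle b_{cc'}(n_0);g(n_z)\rangle\prec|z|_+^{-4}$.
* The term with three $\xi$'s is a trigonometric polynomial of order $q^3$.

Thus $\mathcal S$ is a quadratic form plus $O(|q|^{2+1/5})$, where $|q|=|q_1|+|q_2|$. Square symmetry makes the form a combination of $q_1^2$, $q_2^2$ and $q_3^2$. Permutation symmetry makes the three coefficients equal. This symmetry argument was given at the perturbative level in Ref. [9]. The estimate (18) justifies it for the full dynamics.

The bracket multiplying $\hat G_3$ equals $D(q_1^2+q_2^2+q_3^2)+O(q^4)$ and has no other zero. Hence

$$\hat G_3=\text{const}+O(|q|^{1/5}). \tag{19}$$

### B. Decoupling of the two-mode term

Return to $F=P^Tw$ and $H=P^Tg(n_x)$, with $R=r$. Put $M(a,b)=\langle\partial_a\partial_bF\rangle$. Equations (7), (8) and (4) give

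$$\sum_{a,b}|M|\prec1,\qquad\sum_{a,b}|\nabla M|\prec R^{-1},\qquad\sum_{a,b}|\partial_a\partial_bF-M(a,b)|\prec R^{-1}. \tag{20}$$

For the last two sums, each term is $\prec R^{-4}|a-b|_+^{-1}$.

Let $\lambda=\lfloor R^{29/30}\rfloor$. Take a smooth, nonnegative, compactly supported partition of unity $\theta_i(a)=\theta(a/\lambda-i)$, $i\in\mathbb Z^2$. Let $N_i$ be the density mode with weight $\theta_i/\lambda^2$, so that $N_i\prec1/\lambda$. Define

$$Q=\tfrac12\sum_{i,j}m_{ij}N_iN_j,\qquad m_{ij}=\sum_{a,b}\theta_i(a)\theta_j(b)M(a,b).$$

Then $\sum|m_{ij}|\prec1$, and $\partial_a\partial_bQ$ is a doubly stochastic average of $M$ over distances $O(\lambda)$. By (20) and (9), $F-Q$ has response $(1/\lambda,\lambda/R)$. Equation (16) gives

$$\langle F-Q;H\rangle\prec\lambda R^{-5}. \tag{21}$$

It remains to bound $\langle N_iN_j;H\rangle$. Write $H=\langle H\rangle+N_\psi+H_2$ as in (11).

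For the linear part, use (19). The constant contributes nothing, because the supports of $\theta_i$ and $\psi$ are disjoint. The transform of $\theta_i/\lambda^2$ is bounded and decays rapidly for $|q|>1/\lambda$, and $\hat\psi\prec1$. Integration over $q_1$ and $q_2$ gives

$$\langle N_iN_jN_\psi\rangle\prec\lambda^{-4-1/5}. \tag{22}$$

For the nonlinear part, regroup the factors as $\langle N_iN_jH_2\rangle=\langle N_iH_2;N_j\rangle$. By (7) and (4),

$$\partial_a\partial_bH_2\prec R^{-4},\qquad\partial_aH_2\prec R^{-3},\qquad H_2\prec R^{-2}.$$

The mean derivative $\langle\partial_a(N_iH_2)\rangle$ vanishes on the support of $N_i$, since $\langle H_2\rangle=0$. On the support of $H_2$ it is $\prec\lambda^{-1}R^{-3}$. Since $G\prec R^{-4}$ between the two supports, the corresponding density mode has covariance $O_\prec(\lambda^{-1}R^{-5})$ with $N_j$.

After this mode is subtracted, $N_iH_2$ satisfies the hypotheses of Lemma 4 with $\beta=\lambda^{-2}R^{-3}$. The observable $(\lambda/R)^4N_j$ is smooth on the scale $R$. Hence

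$$\langle N_iN_jH_2\rangle\prec R\lambda^{-6}. \tag{23}$$

With our choice of $\lambda$, each of (21)–(23) is $O_\prec(R^{-4-1/30})$. This proves (17) and completes the proof of the theorem.

## V. Random walkers with binary collisions

On the square lattice, let the velocities be $0$ and the four nearest neighbor vectors. Then $Z_3=\overline{Z_1}$, and $Z_4$ counts the moving particles. If $N_x$ and $N_y$ particles leave along the two axes, Eq. (1) reduces to

$$\mathcal A=3\big\langle(N_x-N_y)^2-|J|^2\big\rangle .$$

Let the $k$th particle move with probability $v_k$ in a uniformly chosen direction, and call this distribution $p_k$. Put $u(c)=c_x^2-c_y^2$. Let different pairs be independent, and give the pair $(2j-1,2j)$ the joint law

$$p_{2j-1}(c)\,p_{2j}(c')\,\big[1+\kappa_j\,u(c)u(c')\big].$$

For $\kappa_j>0$ the two partners prefer to leave along the same axis.

The theorem applies if all $v_k$ are close to some $v\in(0,1)$ and all $\kappa_j$ are small. The mean outflow is nonlinear unless the $v_k$ are equal. We obtain

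$$G(x)=\frac{3}{4\pi D}\Big[\sum_{j\ge1}\kappa_j\,v_{2j-1}v_{2j}\Pr(n_0\ge2j)\Big]\frac{\cos4\vartheta}{r^4}+O(r^{-4-1/40}). \tag{24}$$

Two particles can meet with positive probability, so $\Pr(n_0\ge2)>0$. Whenever the $\kappa_j$ are all positive or all negative, the tail is therefore present at every density, for every admissible choice of the $v_k$.

## VI. Discussion

For weakly interacting multiparticle automata, we have proved the $1/r^{d+2}$ law and expressed its amplitude through single-node averages. Equation (2) shows that all Lipschitz single-node observables share the same tail, weighted by their density derivatives. In particular,

$$\langle\sigma_c(0);\sigma_{c'}(x)\rangle=\alpha_c\alpha_{c'}G(x)+O(r^{-d-2-1/40}).$$

This is the projection on a pair of diffusive modes used in Ref. [4]. It is also the replacement assumed for nonlinear models in Ref. [6].

The exponent $1/40$ has not been optimized. Weak interaction is needed for the kernel bound (A1). The other essential hypothesis is that an added particle has no drift, even when the motion of all other particles is known. Exclusion destroys this property, because the added particle must enter a vacant channel. The Boolean walkers of Ref. [4] therefore remain open, as do its momentum-conserving fluid and the sandpiles of Ref. [6].

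## Appendix A: Added particles

Call the particles originally present the *background*. Add $m\le3$ labeled particles. In the order of their labels, let them take the first list entries not used by the background. The combined system follows the LGA, and the background is unaffected.

Condition on the whole history of the background, including the entries it uses. The unused parts of different lists remain independent. By (R3), the added particles form a time-dependent Markov chain on $\mathbb Z^{md}$. Its steps have mean zero and a law within $C\varepsilon$ of $p_0^{\otimes m}$.

Denote its kernel by $p^{(m)}(s,x;t,y)$, and write $p=p^{(1)}$. Put $\|t,x\|=1+|t|^{1/2}+|x|$. We claim that, for every background and $j\le2$,

$$|\nabla_x^jp^{(m)}(s,x;t,y)|\le C\,\|t-s,x-y\|^{-md-j+\delta}. \tag{A1}$$

*Duhamel formula.* Let $N=md+2$. Fix the endpoint, shift it to the origin, and write $u(t,x)$ for the kernel with $t$ steps remaining. Then

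$$u(t+1)=p_0^{\otimes m}u(t)+f(t),\qquad|f|\le C\varepsilon|\nabla^2u| ,$$

because both step distributions preserve affine functions.

The free kernel $u_0$ obeys the standard bounds $|\nabla^ju_0(X)|\le C\|X\|^{2-N-j}$, with $X=(t,x)$ [17]. Duhamel's formula gives $\nabla^2u=\nabla^2u_0+\mathcal Tf$. The convolution $\mathcal T$ has kernel $O(\|X-Y\|^{-N})$. It is bounded on space-time $\ell^2$, since its multiplier is at most $Cq^2/(1-|\hat p_0^{\otimes m}(q)|)$.

*Weighted bound.* Fix $X_0=(t_0,x_0)$, and put

$$a=\frac{N-\delta}2,\qquad\omega(X)=\frac{\|X\|^a}{\|X-X_0\|^a},\qquad\mu_X=\min(\|X\|,\|X-X_0\|).$$

The kernel of $\omega\mathcal T\omega^{-1}-\mathcal T$ is at most $C\ell^{-N}|\omega(X)/\omega(Y)-1|$, where $\ell=\|X-Y\|$.

For $\ell\le\mu_X/2$ this is at most $C\ell^{1-N}/\mu_X$, which has bounded row and column sums.

Otherwise $\ell\ge\max(\mu_X,\mu_Y)/3$. The triangle inequality gives $\omega(X)/\omega(Y)\le C\ell^{2a}(\mu_X\mu_Y)^{-a}$. The kernel is then at most $C(\mu_X+\mu_Y)^{-\delta}(\mu_X\mu_Y)^{-a}$. This passes Schur's test with the function $\mu^{-N/2}$, because $O(s^N)$ points have $\mu\le s$.

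Hence $\omega\mathcal T\omega^{-1}$ is bounded, uniformly in $X_0$.

*Conclusion.* Set $f=0$ outside $0\le t<t_0$, and take norms over $0\le t\le t_0$. For small $\varepsilon$ the term $\mathcal Tf$ can be absorbed, which gives

$$\|\omega\nabla^2u\|_2\le C\|\omega\nabla^2u_0\|_2\le C\|X_0\|^{-a}.$$

Since $\omega(X_0)=\|X_0\|^a$, this proves (A1) for $j=2$. Inserting $|f|\le C\|X\|^{-N+\delta}$ in Duhamel's formula gives the cases $j=0,1$.

Velocities are bounded. Consequently, over $t$ steps, $|\nabla^jp^{(m)}|$ has supremum $O_\prec(\tau^{-md-j})$, and its sum over either endpoint is $O_\prec(\tau^{-j})$. By Azuma's inequality it is negligible at distances beyond $\tau L^\delta$.

## Appendix B: The steady state

### 1. Existence and uniqueness

Start from the Poisson state. Reveal first the initial occupations and then the blocks, in order of time. This decomposes $n_0(T)-\rho$ into martingale increments.

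Resampling a block moves at most $K$ particles, and at most $n_z$ blocks are used at $z$. Moreover, $\partial_zP^tn_0$ is the average of $p(0,z;t,0)$ over the background. By (A1), a used block followed by $t$ further steps gives an increment of size at most $C\|t,z\|^{-d-1+\delta}$. This bound is square summable in $t$ and $z$. The contribution of the initial occupations tends to zero in every $L^p$, since $\sum_z\|T,z\|^{-2d+2\delta}\to0$.

Burkholder's inequality now gives

$$\|n_0(T)-\rho\|_p^2\le C_p\Big(1+\sup_{s<T}\|n_0(s)\|_{p/2}\Big).$$

Induction over $p=2,4,8,\dots$ bounds all moments, uniformly in time.

Time averages of the law therefore have a stationary limit point. In any such limit, the same decomposition bounds the variance of the mean density in a cube $\Lambda$ by

$$C\sum_{t,z}\Big(|\Lambda|^{-1}\sum_{a\in\Lambda}\|t,z-a\|^{-d-1+\delta}\Big)^2 .$$

This vanishes as $\Lambda$ grows, so the density is almost surely $\rho$.

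Uniqueness follows from the coupling argument of Liggett and Andjel [18]. Run two copies $n,n'$ with the same lists, starting each from the Poisson state or from a stationary state of density $\rho$. The mean of $|n_0-n_0'|$ cannot increase. It decreases if surplus particles of the two copies meet with positive probability.

In a stationary limit point of the time-averaged coupling, such meetings cannot occur. But any two opposite surplus particles can be steered together with positive probability. Thus one copy dominates the other everywhere. Their densities agree, so the copies coincide.

The mean of $|n_0-n_0'|$ therefore tends to zero. This proves uniqueness, cubic invariance, and convergence from the Poisson state. Applied to two independent stationary samples, it gives $P^TF\to\langle F\rangle$ in every $L^p$. The coupling also preserves order, so steady states of different densities have an ordered coupling.

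### 2. Proof of Lemma 1

Let $n\to n'$ be one step from the steady state, and enumerate the blocks of this step. Let $d_if$ be the martingale increment of $f(n')$ when block $i$ is revealed. Define

$$\Gamma_z(f,g)=\sum_{i\text{ at }z}\langle d_if\,d_ig\rangle .$$

Orthogonality of martingale increments gives (5).

Let $n''$ be the outcome when block $i$ is resampled. Then $d_if$ is a conditional expectation of $f(n')-f(n'')$. This difference vanishes if the block is unused. Otherwise it is a sum of boundedly many terms $\nabla\partial_zf$, evaluated within $2K$ particles of $n'$.

The probability that the $j$th block is used decays faster than any power of $j$. Hölder's inequality thus makes the sum over blocks converge, and gives the stated bound on $\Gamma_z$.

Evolution with common lists does not increase $\sum_x|n_x-n'_x|$. Together with stationarity, this shows that a bound $\prec$ at time $t$ passes to conditional expectations at time zero. Hence (A1) gives

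$$\nabla\partial_zP^tF\prec\sum_a\|t,z-a\|^{-d-1+\delta}\beta_a ,$$

with no further loss in $t$. Also,

$$\sum_{t,z}\|t,z-a\|^{-d-1+\delta}\|t,z-b\|^{-d-1+\delta}\le C|a-b|_+^{-d+2\delta}.$$

Equation (5) now gives the covariance bound. The last kernel has row sums $O_\prec(1)$ on the supports, so Burkholder's inequality gives the $L^p$ bound on $\tilde F$.

Changing $k$ particles changes $F$ by at most $k\max_a|\partial_aF|$, evaluated at nearby configurations. Bounding this maximum by the $\ell^2$ norm completes (4).

## Appendix C: Response functions

Fix the background up to time $t$. For particles added at time $s$, take the conditional expectation of $F$ at time $t$. Form the alternating sum over subsets of these particles, and call it $U_s^{(m)}(x_1,\dots,x_m)$.

Its final value is $\partial_{x_1}\cdots\partial_{x_m}F$. The background average of $U_0^{(m)}$ is $\partial_{x_1}\cdots\partial_{x_m}P^tF$.

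The function $U^{(m)}$ is symmetric, and the particle with the last label affects no other. So $U^{(m)}$ is negligible if any added particle starts too far away to reach the support of $F$. The same argument justifies the truncation in Sec. II D.

*One particle.* We have

$$U_s^{(1)}(z)=\sum_ap(s,z;t,a)\,\partial_aF(n(t)). \tag{C1}$$

This gives (6), and also $\sum_z|\nabla^2U_s^{(1)}(z)|\prec\gamma_1/(1+t-s)$.

*Two particles.* One added particle alters the step of another only when they share a node. Both the altered and the unaltered step have mean zero. Therefore

$$U_0^{(2)}(y,z)=\sum_{a,b}p^{(2)}\big(0,(y,z);t,(a,b)\big)\,\partial_a\partial_bF(n(t))+\sum_{s<t}\sum_xp^{(2)}\big(0,(y,z);s,(x,x)\big)\,I_s(x), \tag{C2}$$

with $|I_s(x)|\le C|\nabla^2U^{(1)}_{s+1}(x)|$.

Apply $\nabla^j$. The first sum is $\prec\gamma_2\tau^{-2d-j}$. Times $s\ge t/2$ contribute $O_\prec(\gamma_1\tau^{-2d-j})$. For $s<t/2$, use $I_s\prec\gamma_1\tau^{-d-2}$ and

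$$\sum_{s,x}|\nabla^jp^{(2)}|\prec\sum_{s<t}(\sqrt s+|y-z|_+)^{-d-j}\prec|y-z|_+^{2-d-j}.$$

This proves (7). For Lipschitz $f$, these bounds hold for each background.

*Three particles.* Let $d=2$ and $F=f(n_0)$. The backward equation for $U^{(3)}$ has two kinds of source. When a third particle shares a node with a member of a pair, it alters the step of that pair, giving $O(|\nabla^2U^{(2)}|)$. Terms involving $U^{(1)}$ cancel in the alternating sum unless all three particles coincide, and are then $O(|\nabla^2U^{(1)}|)$.

The source at time $s$ is thus supported on permutations of $(x,x,x')$. It is $\prec(t-s)^{-2}|x-x'|_+^{-2}$, and its total mass is $\prec(t-s)^{-1}$. The final value and the times $s\ge t/2$ therefore contribute $O_\prec(\tau^{-6})$.

For $s<t/2$, let $\Delta$ be one plus the diameter of the starting points.

* If $|x-x'|_+\ge\Delta/2$, the source is $\prec\tau^{-4}\Delta^{-2}$, and $\sum_{s,x,x'}p^{(3)}\prec1$.
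* Otherwise the parabolic distance from the starting point to the source is at least of order $\sqrt s+\Delta$. The contribution is $\prec\tau^{-4}\sum_s(\sqrt s+\Delta)^{-4}\prec\tau^{-4}\Delta^{-2}$.

This proves (8).

*Density modes.* For $F=N_\phi$ we have $\partial_aF=\phi(a)$. The kernel $p$ preserves affine functions. In $\nabla^jU^{(1)}$ we may therefore subtract from $\phi$ its Taylor polynomial of degree $j-1$. Then (A1) gives

$$\nabla^jU^{(1)}\prec\sup|\nabla^j\phi|,\qquad j\le2. \tag{C3}$$

Together with (C2), this proves (10) for $\tau\le R$. For $\tau>R$, use Lemma 2.

## Appendix D: Decorrelation

### 1. An added particle and its background

Start the background in the steady state. If $\partial_b\Phi\prec\gamma$ for all $b$, then for $j=0,1$

$$\big\langle\nabla_z^jp(0,z;t,a)\,;\,\Phi(n(t))\big\rangle\prec\gamma\,\tau^{-d-j}. \tag{D1}$$

To prove this, put $\mu_s(y)=\nabla_z^jp(0,z;s,y)$ and $k_u(y)=\partial_yP^un_a$. Given the history up to time $s$, the expectation of $\mu_t(a)$ is $\sum_y\mu_s(y)k_{t-s}(y)$, evaluated at $n(s)$. We decompose the covariance into martingale increments.

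The initial configuration contributes $\langle\nabla^jk_t(z);P^t\Phi\rangle$. By (4) and (7), this is $\prec\gamma\tau^{-d-j}$.

Now resample a block at $x$ in the step from $s$ to $s+1$, and put $u=t-s-1$. This changes the step law of the added particle at $x$ and moves at most $K$ background particles. The conditional expectation of $\mu_t(a)$ changes by at most

$$C|\mu_s(x)|\,|\nabla k_u(x)|+C\sum_y|\mu_s(y)|\,|\nabla_x\partial_xk_u(y)| .$$

By Lemma 2, the sum of this over $x$ is

$$O_\prec\Big(\min\big\{\|\mu_s\|_\infty(t-s)^{-1/2},\ \|\mu_s\|_1(t-s)^{-(d+1)/2}\big\}\Big).$$

By (C1), the corresponding change in $P^u\Phi$ is $\prec\gamma(t-s)^{-1/2}$.

For $s\ge t/2$ use $\|\mu_s\|_\infty\prec\tau^{-d-j}$. For $s<t/2$ use $\|\mu_s\|_1\prec(1+s)^{-j/2}$. Both ranges sum to $O_\prec(\gamma\tau^{-d-j})$, which proves (D1).

### 2. Proof of Lemma 3

Put $m_t(z)=\langle\partial_zP^tf\rangle$ and $\bar m_t=\sum_zm_t(z)$. Let $\pi_t(z)=\langle p(0,z;t,0)\rangle$. Translation invariance gives $\sum_z\pi_t(z)=1$. By (C1), $\bar m_t$ is thus an average of increments of $f$.

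Apply (D1) with $\Phi=\partial_aP^sf$ and $\gamma=s^{-(d+2)/2}$, and sum over the $O_\prec(s^{d/2})$ relevant nodes $a$. For $1\le s\le t$ this gives

$$m_{t+s}(z)=\sum_a\pi_t(z-a)\,m_s(a)+O_\prec(\tau^{-d}/s). \tag{D2}$$

Summing over $z$ gives $\bar m_{t+s}-\bar m_s\prec1/s$ for $s\le t\le3s$. Hence $\bar m_s$ has a limit $\bar m$, and $\bar m_s-\bar m\prec1/s$.

Apply (D2) to $w=f-\bar mn_0$. Its function $m_s$ is even and has sum $O_\prec(1/s)$. Expanding $\pi_t$ to second order gives

$$m_{t+s}(z)\prec\tau^{-d}\big(s^{-1}+s\tau^{-2}\big).$$

Choose $s$ of order $\tau$. The fluctuation of $\partial_zP^tw$ is $\prec\tau^{-d-1}$ by (4) and (7). This proves (9), with $\bar m$ in place of $\dot f$.

To identify $\bar m$, take an ordered coupling $n,n'$ of the steady states at densities $\rho$ and $\rho+\eta$. All constants above are locally uniform in the density. The difference $\zeta=n'-n$ has a fixed sign and mean $\eta$.

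Choose $\tau$ of order $\eta^{-2}$, and expand $P^tf(n')-P^tf(n)$ in $\zeta$. The linear term has mean $\eta\bar m+O_\prec(1/\tau)$. By (7), the mean remainder is

$$O_\prec\Big(\tau^{-d-2}\sum_{|y|,|z|\le\tau L^\delta}|y-z|_+^{2-d}\langle\zeta_y\zeta_z\rangle\Big).$$

By (4) applied to each copy, the sum of $\zeta$ over a cube of side $\ell$ has second moment $O_\prec(\eta^2\ell^{2d}+\ell^d)$. Summing over dyadic values of $|y-z|$ bounds the remainder by $O_\prec(\eta^2+\tau^{-2})$. Thus

$$\langle f\rangle_{\rho+\eta}-\langle f\rangle_\rho=\eta\bar m+O(|\eta|^{2-C\delta}),$$

and $\dot f=\bar m$.

### 3. Proof of Lemma 4

We use (5) with $T\to\infty$. Put $f=P^tF$, $g=P^tH$, $\ell=R+\tau$ and $X_c=\partial_{z+c}f-\partial_zf$. We first show that

$$X_c\prec\beta R/\tau,\qquad\partial_yX_c\prec\beta R/\tau^2,\qquad\langle X_c\rangle\prec\beta R/\tau^2. \tag{D3}$$

The first bound follows from (C1).

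For the second, differentiate (C2). Its first sum is $\prec\beta\min(\tau^{-1},R^{2d}\tau^{-2d-1})$. Its second sum is $\prec\sum_{s<t}(1+s)^{-(d+1)/2}\beta R/(t-s)$. Both are $\prec\beta R/\tau^2$.

For the third, the hypothesis $\langle\partial_aF\rangle=0$ turns the average of (C1) into a sum of covariances. Only $O_\prec(\min(\tau,R)^d)$ nodes contribute. By (D1), each gives $O_\prec(\beta\tau^{-d-1})$. This proves (D3).

Consider now a block $i$ at $z$, with $n,n',n''$ as in Appendix B 2. Let $\nu_c$ be the number of its particles sent with velocity $c$, minus that number after resampling. Moving the particles one at a time gives

$$f(n')-f(n'')=\sum_c\nu_cX_c(n')+O_\prec(\beta R\tau^{-2}).$$

By (10) and (4), $\nabla\partial_zg$ differs from its mean by $O_\prec(\ell^{-d-2})$. Therefore

$$g(n')-g(n'')=\sum_c\nu_cY_c+O_\prec(\ell^{-d-2}),\qquad Y_c=\langle\partial_{z+c}g-\partial_zg\rangle\prec\ell^{-d-1}.$$

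Both errors vanish for unused blocks.

Insert these expressions in $\langle d_if\,d_ig\rangle=\langle[f(n')-f(n'')]\,d_ig\rangle$. Averaging over the resampled block replaces $\nu_c$ by the centered occupation of the original block. At a cost $O_\prec(\beta R\tau^{-2})$, we may then evaluate $X_c$ with that block replaced by an independent copy. Given $n$, the average factorizes. Summing over the blocks at $z$ yields

$$\Gamma_z(f,g)=\sum_{c,c'}Y_{c'}\,\big\langle b_{cc'}(n_z)\,PX_c\big\rangle+O_\prec(\beta R\tau^{-2}\ell^{-d-1}).$$

Since $b_{cc'}$ is Lipschitz, (4) and (D3) give

$$\langle b_{cc'}PX_c\rangle=\langle b_{cc'}\rangle\langle X_c\rangle+\langle b_{cc'};PX_c\rangle\prec\beta R\tau^{-2}.$$

Only $O_\prec(\ell^d)$ nodes $z$ contribute. Restoring the small powers of the scale, we conclude that

$$|\langle F;H\rangle|\le C\sum_{t\ge0}\frac{\beta R\,\ell^{C\delta}}{\tau^2\,\ell}\prec\beta .\qquad\square$$
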